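\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}\def\cO{\mathcal O}
\def\p{\mathfrak p}\def\q{\mathfrak q}\def\fb{\mathfrak b}
\def\w{\mathbf w}\def\e{\varepsilon}\def\be{\mathbf e}\def\bff{\mathbf f}\def\sm{\mathsf m}
\def\Iw{\mathrm{Iw}}\def\pr{\mathrm{pr}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\rk}{rk}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Wildly ramified crystabelline deformation rings]{Irreducible components of wildly ramified crystabelline deformation rings: arbitrary residual representations}
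\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $\bar\rho:G_{\QQ_p}\to\GL_2(\bar\FF_p)$ be any continuous representation. For wildly ramified principal series types and all regular Hodge--Tate weights, we list the irreducible components of the potentially crystalline deformation ring of $\bar\rho$, together with the cycle of the special fiber of each. For $p\geq11$ and $\bar\rho$ reducible and very generic, An proved that each special fiber has multiplicity one if $\bar\rho$ is non-split, and one or two if $\bar\rho$ is split. We determine exactly the reducible $\bar\rho$ for which this remains true. It fails, for instance, when the ratio of the two characters is $\omega\unr(1-r^2)$ with $r\in\FF_p\setminus\{\pm1\}$. In general the multiplicity is at most $8$, and this bound is attained.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
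\tableofcontents

\section{Introduction}
Let $p$ be an odd prime. The Breuil--M\'ezard conjecture, now a theorem for two-dimensional representations of $G_{\QQ_p}$ \cite{Kis09,Pas,Tung}, computes the special fiber of a potentially crystalline deformation ring as a cycle. It does not say how this cycle is shared among the irreducible components of the ring. We answer this finer question for all wildly ramified principal series types, with no hypothesis on the residual representation.

\subsection{Breuil--M\'ezard multiplicities of components}
Let $E/\QQ_p$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\FF$, and let $\bar\rho:G_{\QQ_p}\to\GL_2(\FF)$ be continuous. Throughout, a \emph{type} $(\w,\tau,\psi)$ consists of
\begin{itemize}
\item integers $\w=(k_1,k_2)$ with $k_1<k_2$;
\item a sum $\tau=\theta_1\oplus\theta_2$ of finite order characters of $\ZZ_p^\times$ whose ratio has conductor $p^m$ with $m\geq2$;
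\item a character $\psi:G_{\QQ_p}\to\cO^\times$ equal to $\chi_{\rm cycl}^{-k_1-k_2-1}\theta_1\theta_2$ on inertia, with $\bar\psi\omega=\det\bar\rho$.
\end{itemize}
Let $R$ be Kisin's framed potentially crystalline deformation ring with weights $\w$, inertial type $\tau$ and determinant $\psi\chi_{\rm cycl}$. It is reduced and $\cO$-flat, and $R[1/p]$ is regular of dimension $4$ \cite{Kis08}. For a minimal prime $\p$ put $R(\p)=R/\p$. The \emph{cycle} of the component $\p$ is the cycle of $R(\p)/\varpi$, and its \emph{multiplicity} is the Hilbert--Samuel multiplicity $e(R(\p)/\varpi)$.

An deduced the following from the local ghost theorem of Liu, Truong, Xiao and Zhao \cite{LTXZ}.

\begin{theorem}[\cite{An}]\label{thm-An}
Suppose that $p\geq11$ and that $\bar\rho$ is an extension of $\chi_2$ by $\chi_1$, where $\chi_1/\chi_2=\omega^{a+1}$ on inertia and $2\leq a\leq p-5$. If $\bar\rho$ is non-split, every component has multiplicity one. If $\bar\rho$ is split, a component has multiplicity one or two according as its points are reducible or irreducible.
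\end{theorem}

\subsection{Statement of the main results}
Call a character \emph{exceptional} if it or its inverse equals
\[
\omega\cdot\unr(1-r^2)\qquad\text{for some }r\in\FF_p\setminus\{0,\pm1\}.
\]
If $\bar\rho$ is an extension of a character $\chi$ by itself, put $\mu=1$, $2$ or $4$ according as $\bar\rho\otimes\chi^{-1}$ is ramified, unramified and non-trivial, or trivial.

\begin{theorem}\label{thm-main}
Let $p$ be odd and let $\bar\rho$ be arbitrary. If $\bar\rho$ is reducible, write it as an extension of $\chi_2$ by $\chi_1$. As the type and the component vary, $e(R(\p)/\varpi)$ takes exactly the following values.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
\hline
\multicolumn{2}{c|}{$\bar\rho$}&multiplicities\\ \hline
$\chi_1/\chi_2\neq1,\omega^{\pm1}$, not exceptional&non-split&$1$\\
&split&$1,2$\\ \hline
$\chi_1/\chi_2$ exceptional&non-split&$1,2$\\
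&split&$1,2,4$\\ \hline
$\chi_1/\chi_2=\omega$&tr\`es ramifi\'e&$1$\\
&non-split, peu ramifi\'e&$1,2,3$\quad($2,3$ if $p=3$)\\ \hline
$\chi_1/\chi_2=\omega^{-1}$, $p\geq5$&non-split&$1,2$\\ \hline
$\chi_1/\chi_2=\omega^{\pm1}$&split&$1,2,3,5$\quad($2,4,5$ if $p=3$)\\ \hline
$\chi_1=\chi_2$&&$\mu,2\mu$\\ \hline
a twist of $\Ind\omega_2^{a+1}$, $0\leq a\leq\frac{p-1}2$&$a=0$&$1,2$\\
&$a=1$&$2,4$\quad($6$ if $p=3$)\\
&$a\geq2$&$2$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The table summarizes Theorems~\ref{thm-red}, \ref{thm-unip} and~\ref{thm-irr}, which list the components and their cycles for each individual type. They have the following consequences.

\begin{corollary}\label{cor-main}
Let $p$ be odd.
\begin{enumerate}
\item For reducible $\bar\rho$, the conclusion of Theorem~\ref{thm-An} holds for all types if and only if either $\bar\rho$ is tr\`es ramifi\'e, or $\chi_1/\chi_2$ is neither exceptional nor one of $1,\omega^{\pm1}$.
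\item Every component has multiplicity at most $8$, and $8$ occurs for every $p$.
\item A prime cycle occurs at most twice in the cycle of a component, unless $p=3$ and $\bar\rho$ is a twist of $\Ind\omega_2^2$. In that case it occurs three times.
\end{enumerate}
\end{corollary}

\begin{remark}
Bao, Bergdall and Levin \cite{BBL} study the same question for crystalline rings, under the hypotheses of Theorem~\ref{thm-An}. Wang \cite{Wang} extends the ghost theorem to non-generic reducible cases. Arsovski \cite{Ars} studies the reductions of wildly ramified crystabelline representations of small slope. Two phenomena behind our table have known crystalline analogues: a pair of small discs at a half-integral slope \cite{BG}, and a quadratic relation between the Frobenius eigenvalue and the reduction \cite{BGR}.

We do not treat $p=2$ or tame types, and we do not determine how the components intersect.
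\end{remark}

\subsection{Overview of the proof}
Following \cite{An}, we separate components by a Frobenius eigenvalue $\alpha$, but we use its leading coefficient as well as its valuation. In \S\ref{sec-2} we localize a patched module at a generic point of $R/\varpi$. This turns the cycles of the components into multiplicities of eigenvalues of a Hecke operator $U$, and is a variant of the comparison between ranks and multiplicities in \cite{BBL}.

In \S\ref{sec-3} we compute these eigenvalues without ghost series. We use two lattices modelled on the halo estimate of Liu, Wan and Xiao \cite{LWX}. To first order $U$ is block triangular, and each block compares two flags in a projective representation of $\GL_2(\FF_p)$. For the trivial and Steinberg weights this comparison produces the polynomial
\[
X^2-\lambda X-l(l+1),\qquad 1\leq l\leq p-2,
\]
where $\chi_1/\chi_2=\omega\unr(\lambda^2)$. Two components merge when it has a double root, that is, when $\lambda^2=1-(2l+1)^2$.

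In \S\ref{sec-4} we decide which eigenvalues belong to the same component by studying the images of the components in the $\alpha$-line. Relating the shape of these images to multiplicities is an idea of Rozensztajn \cite{Roz}. The statements we need are proved in the appendix.

\subsection*{Notation}
Our conventions are those of \cite{An}. The cyclotomic character $\chi_{\rm cycl}$ has Hodge--Tate weight $-1$ and reduction $\omega$, and $I_p$ is the inertia group. Class field theory sends $p$ to a geometric Frobenius, and $\unr(\beta)$ is the unramified character with $p\mapsto\beta$. We write $\{n\}\in[0,p-2]$ for the residue of $n$ modulo $p-1$.

Put $G=\GL_2(\QQ_p)$ and $K=\GL_2(\ZZ_p)$. Let $K_n$ be the principal congruence subgroups, $\Iw$ the upper Iwahori subgroup, and $\bar T$ the group of diagonal Teichm\"uller matrices. Put
\[
u(c)=\mat1c01,\quad\bar u(c)=\mat10c1,\quad t=\mat p001,\quad w=\mat0110,\quad\Pi=wt,
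\]
and $\sigma_{a,b}=\Sym^a\FF_p^2\otimes\det^b$. We enlarge $E$ freely. In particular every component has an $E$-point, so further extensions change neither the components nor their cycles.

\section{Kisin deformation rings and Breuil--M\'ezard cycles}\label{sec-2}
This section recalls the cycles of Serre weights and reduces our problem to one about eigenvalues (Lemma~\ref{lem-patch}).

\subsection{Setup}
After twisting by an unramified character and by a character of $p$-power order, we assume that $\psi(p)=1$ and $\theta_2(1+p)=1$. Then $\pi:=\theta_1(1+p)-1$ is a uniformizer of $\cO_0:=\ZZ_p[\mu_{p^{m-1}}]$. Normalize the valuation by $v(\pi)=1$, so that $v(p)=(p-1)p^{m-2}$. Put
\[
J=(k_2-k_1)p^{m-2},\qquad
\e_n=\bar\theta_1\omega^{n-k_2}\times\bar\theta_2\omega^{-k_1-1-n},\qquad
\nu_n=\bar\theta_2\omega^{-k_1-n}.
\]
Here $\e_n$ is a character of $\bar T$ and $\nu_n$ a character of $I_p$. For $0\leq j<J$, the $j$th \emph{band} is the interval $[(p-1)j,(p-1)(j+1)]$.

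Fix compatible roots $\pi^r$ for $r\in\QQ$. The \emph{slope} of $z\neq0$ is $v(z)$, and its \emph{leading coefficient} is the residue of $z/\pi^{v(z)}$. A \emph{residue disc} is the set of $z\in\bar E^\times$ with given slope and leading coefficient.

For a point $x$ of $R[1/p]$, let $\alpha_1(x)$ be the Frobenius eigenvalue on the $\theta_1$-line of $\mathbb D_{\rm pcrys}(\rho_x)$, and put $\alpha(x)=p^{k_2}/\alpha_1(x)$. This defines a unit $\alpha\in R[1/p]$ \cite[\S4]{CEG}. By weak admissibility, $0\leq v(\alpha(x))\leq(p-1)J$. If $0<v(z)<(p-1)J$, there is exactly one representation $V_z$ of our type with $\alpha=z$, and it is irreducible. At the two extreme slopes there are exactly two, a sum of characters and a non-split extension of them. For a component $\p$, let $\Omega(\p)\subset\bar E^\times$ be the set of values of $\alpha$ on $R(\p)[1/p]$.

\begin{lemma}\label{lem-fibers}
The sets $\Omega(\p)$ are pairwise disjoint, unless possibly $\bar\rho$ is a non-split extension of a character by itself.
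\end{lemma}
\begin{proof}
Two lifts conjugate under an integral matrix lie on the same component \cite[Lemma~1.2.2, \S1.4]{BLGGT}, so we may change bases. Let $\alpha(x)=\alpha(x')$, and suppose first that $\rho_x\simeq\rho_{x'}$ over $\bar E$. By the Cartan decomposition we may write
\[
\rho_x=\mat{f_{11}}{f_{12}}{zf_{21}}{f_{22}},\qquad\rho_{x'}=\mat{f_{11}}{zf_{12}}{f_{21}}{f_{22}}
\]
with $z\neq0$ integral. If $z$ is a unit we are done. Otherwise $\bar\rho$ has an endomorphism of rank one, so it is split. Conjugating by unipotent matrices that preserve both lattices, we arrange that $\bar f_{12}=\bar f_{21}=0$. The conjugates of $\rho_x$ by $\diag(y,1)$, for $|z|\leq|y|\leq1$, then form a connected family of lifts joining $x$ to $x'$.

If $\rho_x\not\simeq\rho_{x'}$, one of them is a sum of characters, so $\bar\rho$ is again split. Scaling the off-diagonal entry joins the other one to its semisimplification, and the first case applies.
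\end{proof}

\subsection{The cycles of Serre weights}
For $\sigma=\sigma_{a,b}$ with $0\leq a\leq p-1$, let $R^\sigma$ be the crystalline deformation ring attached to $\Sym^aE^2\otimes\det^b$, with determinant trivial at $p$. Let $Z(\sigma)$ be the cycle of $R^\sigma/\varpi$. Let $a_p\in R^\sigma[1/p]$ be the eigenvalue of the usual Hecke operator $T_\sigma$. It is integral over $R^\sigma$, and we write $\lambda$ for its residue at a generic point of $Z(\sigma)$. The following is known; see \cite[\S3.3]{EG}, \cite[\S1.7]{Kis09} and \cite{San}.

\begin{proposition}\label{prop-cycles}
\begin{enumerate}
\item An irreducible $\bar\rho$ has two Serre weights, $\sigma_{a,b}$ and $\sigma_{p-1-a,a+b}$, where $0\leq a\leq p-2$. Their cycles $C$ and $C'$ are prime of multiplicity one, and $C=C'$ if and only if $a=0$. On each, $\lambda$ is non-zero and vanishes at the closed point.
\item Let $\bar\rho$ be reducible. For a subcharacter $\chi$ with quotient $\chi'$, write
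\[
\chi=\unr(\beta)\omega^{a+b+1},\qquad\chi'=\unr(\beta^{-1})\omega^b,\qquad0\leq a\leq p-2.
\]
There is a cycle $C(\chi)$, which is zero if $\bar\rho$ is tr\`es ramifi\'e and prime otherwise. There is a cycle $S(\chi)$, which is prime if $\chi=\omega\chi'$ and zero otherwise. Each $\chi$ contributes $C(\chi)$ to $Z(\sigma_{a,b})$ and, if $a=0$, also $C(\chi)+S(\chi)$ to $Z(\sigma_{p-1,b})$. There are no other contributions.

These prime cycles are distinct and have multiplicity one, except that $C(\chi)$ has multiplicity $\mu$ when $\chi=\chi'$. At their generic points the universal lift has the subcharacter $\unr(\lambda)\omega^{a+b+1}$, and $\lambda$ specializes to $\beta$. The function $\lambda$ is non-constant on $C(\chi)$ and constant on $S(\chi)$.
\end{enumerate}
\end{proposition}

We call $(a,b)$ the \emph{weight of $\chi$}. By the geometric Breuil--M\'ezard conjecture \cite[Theorem~1.2]{Tung}, every minimal prime $\q$ of $R/\varpi$ is one of the prime cycles above.

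A \emph{branch} of $\p$ over $\q$ is a height one prime $\fb$ of the normalization of $R(\p)$ lying over $\q$. It defines a valuation $v_\fb$ extending $v$. Its \emph{degree} is $\operatorname{ord}_\fb(\varpi)\,[k(\fb):k(\q)]$. The coefficient of $\q$ in the cycle of $\p$ is the sum of the degrees of the branches of $\p$ over $\q$. The \emph{slope} and \emph{leading coefficient} of $\fb$ are those of $\alpha$ for $v_\fb$.

\subsection{Patched modules}
Let $\Iw'\subset\Iw$ consist of the matrices whose upper right entry is divisible by $p^{m-1}$. Over $\cO_0[1/p]$, put
\[
V=\Ind_{\Iw'}^{\Iw}(\theta_1\otimes\theta_2)\otimes\Sym^{k_2-k_1-1}\otimes{\det}^{-k_2}.
\]
Then $\dim V=pJ$. Moreover $\Ind_\Iw^KV$ is the locally algebraic type $\sigma(\w,\tau)$: its smooth part admits a non-zero map from the irreducible representation $\sigma(\tau)$ by Mackey's formula, and the dimensions agree.

Let $y_0\in V$ be the tensor product of a function supported on $\Iw'$ and a lowest weight vector. It is fixed by $\bar u(p\ZZ_p)$, and $\diag(g,g')$ acts on it by $\theta_1(g)g^{-k_2}\theta_2(g')g'^{-k_1-1}$. It is a cyclic vector for $u(1)$, whose minimal polynomial is $(X^{p^{m-1}}-1)^{k_2-k_1}$. So there is a linear map $\Phi:V\to V$ with $\Phi(u(c)y_0)=u(pc)y_0$. The Iwahori decomposition gives $\Phi\circ g=tgt^{-1}\circ\Phi$ for $g\in\Iw\cap t^{-1}\Iw t$.

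Let $\cO_L\supset\cO$ be a complete discrete valuation ring with residue field $k_L$ of characteristic $p$. An \emph{augmented module} is a finite projective $\cO_L[\![K]\!]$-module $M$ with a compatible action of $G$, in which the central element $p$ acts trivially. For a representation $\Theta$ of $\Iw$ or of $K$, let $M(\Theta)$ denote the coinvariants of $M\otimes_{\cO_0}\Theta$ under that group. On $M(V)$ we have the Hecke operator
\begin{equation}\label{eq-U}
U(\sm\otimes y)=\sum_{c=0}^{p-1}t\bar u(pc)\sm\otimes\Phi(\bar u(pc)y).
\end{equation}

Let $R'$ be the framed deformation ring of $\bar\rho$ with determinant trivial at $p$. We use the patched module $M_\infty$ of \cite{CEG}. There are a complete local flat $\cO$-algebra $R^{\rm aux}$, a power series ring $S_\infty$ over $\cO$, and a map $S_\infty\to R_\infty=R'\widehat\otimes R^{\rm aux}$, with the following properties.
\begin{enumerate}
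\item[(P1)] $M_\infty$ is an $R_\infty[G]$-module which is finite projective over $S_\infty[\![K]\!]$, and $p\in G$ acts trivially.
\item[(P2)] $M_\infty(V)$ is locally free of rank one over $(R\widehat\otimes R^{\rm aux})[1/p]$, and $U$ acts as $\alpha$. The same holds for $\Sym^aE^2\otimes\det^b$, with $R^\sigma$, $T_\sigma$ and $a_p$.
\end{enumerate}
These are proved in \cite[\S\S2, 4]{CEG}, except that the support in (P2) is everything, which is proved in \cite{Tung}. We have normalized as follows. Since $p$ is odd, unramified twisting identifies the full framed deformation ring with a power series ring in one variable over $R'$. We absorb this variable into $R^{\rm aux}$, and twist the action of $G$ by a character of the determinant to remove it and to match our conventions.

Say that an augmented module $M$ has \emph{parameters} $(a,b,\lambda)$, where $0\leq a\leq p-2$ and $\lambda\in k_L^\times$, if the following two conditions hold.
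\begin{itemize}
\item $M(\sigma)=0$ for all Serre weights $\sigma$ other than $\sigma_{a,b}$ and, when $a=0$, $\sigma_{p-1,b}$.
\item For these weights, $\lambda$ is the only eigenvalue of $T_\sigma$ on $M(\sigma)\otimes k_L$.
\end{itemize}
Each $M(\sigma)$ is free over $\cO_L/\pi$.

\begin{lemma}\label{lem-patch}
\begin{enumerate}
\item Let $\q$ be a prime cycle of Proposition~\ref{prop-cycles}, with its data $(a,b,\lambda)$. There are an augmented module $M$ with $k_L\supset k(\q)$ and parameters $(a,b,\lambda)$, and an integer $d_\q\geq1$, with the following properties. The rank of $M(\sigma)$ is $d_\q$ if $\q$ occurs in $Z(\sigma)$, and is zero otherwise. The eigenvalues of $U$ on $M(V)$ consist of $d_\q\deg\fb$ eigenvalues for each branch $\fb$ over $\q$. These have the slope of $\fb$, and their leading coefficients are conjugate over $k(\q)$ to that of $\fb$.
\item Let $\bar\rho$ be reducible and either non-split or scalar, with subcharacter $\unr(\beta)\omega^{a+b+1}$ of weight $(a,b)$. Each value $\alpha(x)$ is an eigenvalue of $U$ for some augmented module with parameters $(a,b,\beta)$.
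\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $B$ be the completed local ring of $R_\infty$ at a prime minimal over $\q R_\infty$. It is flat over $R'_\q$, and we let $d_\q$ be the length of $B/\q B$. By Cohen's theorem there is an $\cO$-algebra map $\cO_L\to B$ inducing an isomorphism of residue fields, where $\cO_L$ has uniformizer $\varpi$. Put $M=\varprojlim_n(M_\infty)_{K_n}\otimes_{R_\infty}B$. Each term is flat over $\cO[K/K_n]$ by (P1), and finite over $\cO_L$ by (P2) for the Serre weights. So it is projective over $\cO_L[K/K_n]$, and $M$ is an augmented module.

The assertions on $M(\sigma)$ follow from (P2) by counting lengths. The ring $\widehat{R}_\q[1/p]$ is the product of the completed fraction fields at the branches over $\q$. By (P2) and flatness, the factor at $\fb$ cuts out a subspace of $M(V)$ of dimension $d_\q\deg\fb$. On it $U$ acts as $\alpha$.

(2) Extend $x$ to a map $R\widehat\otimes R^{\rm aux}\to\cO_L$ with $L/E$ finite, and take $M_\infty\otimes_{S_\infty}\cO_L$.
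\end{proof}

\section{Slopes and leading coefficients}\label{sec-3}
In this section $M$ is an augmented module. We compute the eigenvalues of $U$ to first order (Theorem~\ref{thm-eigen}).

\subsection{Two lattices}
Put
\[
\xi=\frac{u(1)-1}\pi,\qquad\eta=\frac{u(p)-1}\pi,\qquad\Lambda=\cO_0[\xi]y_0.
\]
The eigenvalues of $\xi$ are integral, so the $\xi^ny_0$ with $0\leq n<pJ$ form a basis of $\Lambda$.

\begin{lemma}\label{lem-lattice}
The lattice $\Lambda$ is stable under $\Iw$. On $\Lambda/\pi$, the group $t^{-1}K_1t$ acts trivially, $\bar T$ acts on $\xi^ny_0$ by $\e_n$, and $\bar u(pc)f(\xi)y_0=f(\xi-c)y_0$ for every polynomial $f$.
\end{lemma}
\begin{proof}
The group $H=t^{-1}K_1t$ is uniform and normal in $\Iw$. It has the ordered basis
\[
g_1=u(1),\quad g_2=\diag(1+p,1),\quad g_3=\diag(1,1+p),\quad g_4=\bar u(p^2).
\]
Put $\xi_i=(g_i-1)/\pi$. Let $\mathcal A\subset\cO_0[\![H]\!][1/p]$ consist of the elements whose expansions in the ordered monomials in the $\xi_i$ have coefficients in $\cO_0$. This is the unit ball for the norm of \cite[\S4]{ST} with radius $|\pi|\in(1/p,1)$. That norm is multiplicative, independent of the basis, and has a commutative polynomial graded ring \cite[Theorem~4.5 and \S4]{ST}. So $\mathcal A$ is a ring normalized by $\Iw$, and $\mathcal A/\pi=\FF_p[\xi_1,\dots,\xi_4]$. The map $g\mapsto(g-1)/\pi$ is a homomorphism from $H$ to the additive group of $\mathcal A/\pi$.

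As $\pi^2\mid p$, the elements $\xi_2,\xi_3,\xi_4$ act on $y_0$ by scalars congruent to $1,0,0$ modulo $\pi$. Hence $\Lambda=\mathcal Ay_0$. This is stable under $H$ and under the lower triangular elements of $\Iw$, so it is stable under $\Iw$. By commutativity, $\xi_2,\xi_3,\xi_4$ act as $1,0,0$ on all of $\Lambda/\pi$. It remains to conjugate $g_1$. This is immediate for $\bar T$, and
\[
\bar u(pc)g_1\bar u(-pc)=\mat{1-pc}1{-p^2c^2}{1+pc}\equiv g_1g_2^{-c}g_3^cg_4^{-c^2}\pmod{H^p}.\qedhere
\]
\end{proof}

The module $\Phi(\Lambda)=\cO_0[\eta]y_0$ has the basis $\eta^jy_0$, $0\leq j<J$, and is stable under $\Iw\cap t\Iw t^{-1}=\bar TK_1$. The eigenvalues of $\eta$ are non-units, so $\Phi(\Lambda)/\pi=\FF_p[\eta]/(\eta^J)$. By Lemma~\ref{lem-lattice}, $K_1$ acts trivially on this quotient and $\bar T$ acts on $\eta^jy_0$ by $\e_j=\e_{pj}$. Put
\[
\Lambda'=\sum_{c=0}^{p-1}u(c)\Phi(\Lambda),\qquad h(pj+i)=(p-1)j+i\quad(0\leq i<p).
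\]
Since $\pi^{p-1}\mid p$, the element $\eta/\pi^{p-1}$ is a monic polynomial of degree $p$ in $\cO_0[\xi]$. Its coefficient of $\xi^{p-1}$ is $p/\pi$. So for $n=pj+i$ we have
\begin{equation}\label{eq-monic}
(\pi\xi)^i\eta^j=\pi^{h(n)}f_n(\xi),\qquad f_n\text{ monic of degree }n,
\end{equation}
and $\pi$ divides the coefficient of $\xi^{n-1}$ in $f_n$. In particular $\Lambda'=\Ind_{\bar TK_1}^{\Iw}\Phi(\Lambda)$.

In $\FF_p[\GL_2(\FF_p)]$, put $\be=-\sum_{c\neq0}c^{-1}u(c)$ and $\bff=w\be w$. The element $\be$ is the truncated logarithm of $u(1)$, so $\be^p=0$ and $u(c)=\sum_{l<p}c^l\be^l/l!$. It has weight $\omega\times\omega^{-1}$ under $\bar T$. For $n=pj+i$, let $y_n$ be the $\e_n$-eigencomponent of $\xi^i(\xi^p-\xi)^jy_0$. Then
\begin{equation}\label{eq-basis}
y_n\equiv\xi^i(\xi^p-\xi)^jy_0\pmod{\pi\Lambda},\qquad
\pi^{h(n)}y_n\equiv\be^i\eta^jy_0\pmod{\pi\Lambda'}.
\end{equation}
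The first congruence follows from Lemma~\ref{lem-lattice}. For the second, note that $h(n')<h(n)$ whenever $n'\leq n-2$. So \eqref{eq-monic} gives $\pi^{h(n)}\xi^i(\xi^p-\xi)^jy_0\equiv(u(1)-1)^i\eta^jy_0$ modulo $\pi\Lambda'$, and we take $\e_n$-components. Thus the $y_n$ form a basis of $\Lambda$ and the $\pi^{h(n)}y_n$ form a basis of $\Lambda'$.

\subsection{The matrix of $U$}
Being projective over $\cO_L[\![\Iw]\!]$, the module $M$ is induced from a finite free $\bar T$-stable $\cO_L$-submodule. Let $M_n$ be the $\e_n^{-1}$-eigenspace of this submodule. Then
\[
M(\Lambda)=\bigoplus_nM_n\otimes y_n,\qquad M(\Lambda')=\bigoplus_nM_n\otimes\pi^{h(n)}y_n.
\]
By \eqref{eq-U}, $U$ maps $M(\Lambda)$ into $M(\Lambda')$. So $U=\Delta A$, where $\Delta=\diag(\pi^{h(n)})$ and $A$ is integral.

Put $\bar M=M_{K_1}/\pi$. It is projective over $(\cO_L/\pi)[\GL_2(\FF_p)]$, hence free over $\FF_p[\be]/(\be^p)$ and over $\FF_p[\bff]/(\bff^p)$. The module $M_n/\pi$ is the $\e_n^{-1}$-eigenspace of $\bar M/\be\bar M$. Let $Q_j$ be the $\e_j^{-1}$-eigenspace of $\bar M$. It carries two flags,
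\[
F^i=Q_j\cap\be^i\bar M=Q_j\cap\ker\be^{p-i},\qquad F'_i=Q_j\cap\bff^{p-1-i}\bar M=Q_j\cap\ker\bff^{i+1}.
\]

\begin{proposition}\label{prop-matrix}
Modulo $\pi$, the matrix $A$ is block lower triangular for the partition of the indices $n$ according to $j=\lfloor n/p\rfloor$. Its $j$th diagonal block is $A^{(j)}=\iota_+^{-1}\iota_-$, where $\iota_\pm:\bigoplus_{i<p}M_{pj+i}/\pi\to Q_j$ are isomorphisms satisfying, for $\sm\in M_{pj+i}$,
\[
\iota_+(\sm)=(-\be)^i\sm,\qquad\iota_-(\sm)\equiv(-1)^j\,i!\;w\be^{p-1-i}\Pi\sm\pmod{\bff^{p-i}\bar M}.
\]
\end{proposition}
\begin{proof}
We have $M(\Lambda'/\pi)=(\bar M\otimes\Phi(\Lambda)/\pi)_{\bar T}=\bigoplus_jQ_j\otimes\eta^jy_0$. By \eqref{eq-basis}, $\sm\otimes\pi^{h(n)}y_n$ corresponds to $(-\be)^i\sm\in Q_j$. By \eqref{eq-U} and Lemma~\ref{lem-lattice},
\[
U(\sm\otimes y_n)\equiv\sum_{c\in\FF_p}\bar u(c)w\Pi\sm\otimes(\eta-c)^i(\eta^p-\eta)^jy_0 .
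\]
Only powers $\eta^{j'}$ with $j'\geq j$ occur, and the coefficient of $\eta^j$ is $(-1)^j\sum_c(-c)^i\bar u(c)w\Pi\sm$. Expanding $\bar u(c)$ and using Wilson's theorem gives $\sum_c(-c)^i\bar u(c)\equiv i!\,\bff^{p-1-i}$ modulo $\bff^{p-i}$. Finally, $\Pi$ acts invertibly on $\bar M/\be\bar M$. So $\iota_+$ and $\iota_-$ induce isomorphisms onto the graded pieces of $F$ and $F'$ respectively.
\end{proof}

We call $i$ the \emph{position} of the index $pj+i$. Let $A^{(j)}_{\leq i}$ be the submatrix on the positions $\leq i$, and let $1_i$ be the projector onto position $i$. In $k_L[X]$, put
\[
\Psi_{j,i}=\det\bigl(A^{(j)}_{\leq i}-X1_i\bigr),\qquad\Psi_r=\prod_{h(pj+i)=r}\Psi_{j,i}.
\]
These polynomials are unchanged if $A^{(j)}$ is multiplied on the left by a lower unipotent matrix or on the right by an upper unipotent one.

\begin{lemma}\label{lem-Psi}
Suppose $\Psi_r\neq0$. The leading coefficients of the eigenvalues of $U$ of slope $r$ are the non-zero roots of $\Psi_r$, with multiplicity. The number of eigenvalues of slope $>r$ is $\operatorname{ord}_X\Psi_r+\sum_{h(n)>r}\rk M_n$.
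\end{lemma}
\begin{proof}
Multiply the rows of $X-\pi^{-r}U$ with $h(n)<r$ by $\pi^{r-h(n)}$. The result is integral. By Proposition~\ref{prop-matrix}, its determinant reduces to a non-zero constant times $\Psi_r\prod_{h(n)>r}X^{\rk M_n}$.
\end{proof}

Note that $\deg\Psi_{j,0}=\rk M_{pj}$ and $\Psi_{j,p-1}(0)\neq0$. So the neighbouring blocks have no effect when we count eigenvalues in the interior of a band.

\subsection{Projective representations of $\GL_2(\FF_p)$}
We use the standard description of projective covers, for which see \cite[\S3]{BP}. For $1\leq a\leq p-2$, the projective cover of a weight of dimension $a+1$ has dimension $2p$. It extends, together with its map onto the weight, to an algebraic representation whose $\mathrm{SL}_2$-weights lie between $\pm(2p-2-a)$. The projective cover $P_0$ of $\sigma_{0,0}$ is uniserial with layers $\sigma_{0,0},\sigma_{p-3,1},\sigma_{0,0}$. The representation $P_1=\sigma_{p-1,0}$ is projective.

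\begin{lemma}\label{lem-proj}
\begin{enumerate}
\item Let $1\leq a\leq p-2$, and let $P$ be the projective cover of a weight of dimension $a+1$. Let $\sm\in P$ be an algebraic weight vector lifting the lowest weight vector. Then $\bff^l\be^l\sm\neq0$ for $0\leq l\leq p-1$.
\item Let $\sm_0\in P_0$ and $\sm_1\in P_1$ be $\bar T$-fixed generators over $\FF_p[\be]$. For $i,l\geq1$ with $i+l=p-1$,
\[
w\be^l\sm_0=\frac i{i+1}\cdot\frac{l!}{i!}\,\be^i\sm_0,\qquad w\be^l\sm_1=\frac{l!}{i!}\,\be^i\sm_1.
\]
The operator $w\be^{p-1}$ induces $0$ on $P_0/\be P_0$ and $-1$ on $P_1/\be P_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_\pm$ be the raising and lowering operators of $\mathfrak{sl}_2$. On an algebraic representation, $\be=N_++N_+^{(p)}+N_+^{(2p-1)}+\cdots$ in terms of divided powers, and similarly for $\bff$.

(1) The vector $\sm$ has weight $-a$. In $\be^l\sm$ and $\bff^l\be^l\sm$, every term involving a higher divided power has a weight outside the allowed range. So $\be^l\sm=N_+^l\sm$, and
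\[
\bff^l\be^l\sm=N_-^lN_+^l\sm=\prod_{i<l}\frac{\mathrm{Cas}-(2i-a+1)^2}4\,\sm,
\]
where $\mathrm{Cas}$ is the Casimir operator. It therefore suffices to treat $l=p-1$. As $\sm\notin\be P$, freeness gives $\be^{p-1}\sm\neq0$. This vector has the maximal weight $2p-2-a$, so it is not in $\bff P=\ker\bff^{p-1}$.

(2) If $y$ is a lowest weight vector of $\sigma_{r,b}$, then $wN_+^{(l)}y=(-1)^bN_+^{(r-l)}y$. This gives the assertions for $P_1$. In $P_0$, the vector $\be\sm_0$ maps to a lowest weight vector of $\sigma_{p-3,1}$, and $\bar T$ acts trivially on the other two layers. Hence $w\be^l\sm_0=-\frac{(l-1)!}{(i-1)!}\be^i\sm_0$, and $l=-(i+1)$ in $\FF_p$. Finally $\be^{p-1}P_0$ is the socle, which lies in $\be P_0$.
\end{proof}

\subsection{The eigenvalues of $U$}
Let $0\leq a\leq p-2$, and let $\sigma_{a,b}$ have central character $\bar\psi$. There is an integer $s$ with $\e_s=\omega^b\times\omega^{a+b}$, and we put $s_j=\{s-j\}$. The $j$th band is \emph{good} for $(a,b)$ if $1\leq s_j\leq p-2-a$. When $j$ is fixed, $[i;y]$ denotes an eigenvalue with slope $(p-1)j+i$ and leading coefficient $y$.

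\begin{theorem}\label{thm-eigen}
Let $M$ have parameters $(a,b,\lambda)$. Put $d=\rk M(\sigma_{a,b})$. Put $d'=\rk M(\sigma_{p-1,b})$ if $a=0$, and $d'=d$ otherwise. The eigenvalues of $U$ on $M(V)$ are the union, over $0\leq j<J$, of the following lists. The constants $c,c',c''\in\bar\FF_p^\times$ depend on the type and on $a,b,j$, but not on $M$ or $\lambda$.
\begin{enumerate}
\item If the band is good and $a>0$: $[s_j;c\lambda]$ and $[s_j+a;c'/\lambda]$, each $d$ times.
\item If the band is good and $a=0$: $[s_j;cy]$, where $y$ runs over the zeros of
\[
\bigl(X^2-\lambda X-s_j(s_j+1)\bigr)^d\,\bigl(X-(s_j+1)\lambda\bigr)^{d'-d}.
\]
Here $d'=d$ unless $\lambda^2=1$, in which case $(s_j+1)\lambda$ is a root of the quadratic.
\item If the band is not good, put $i=\{s_j+a\}$, so that $i\leq a$. There are $2d$ eigenvalues, called \emph{hidden}, with slopes in $(p-1)j+(i,\,i+p-1-a)$. In addition there are $[0;c\lambda]$ if $s_j=0$, and $[p-1;c'/\lambda]$ if $i=0$, each $d'$ times. If $a=p-2$, the hidden eigenvalues are $[i+\frac12;\pm c'']$, each $d$ times.
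\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The case $a>0$.} We have $\bar M=P\otimes M(\sigma)$, where $\sigma=\sigma_{a,b}$ and $P$ is the projective cover of $\sigma^\vee$. So $M_n/\pi\simeq M(\sigma)$ if $n\equiv s$ or $n\equiv s+a$ modulo $p-1$, and $M_n=0$ otherwise. The maps $\sigma\hookrightarrow\Ind_\Iw^K\e_s$ and $\Ind_\Iw^K\e_{s+a}\twoheadrightarrow\sigma$ identify $\Pi:M_s/\pi\to M_{s+a}/\pi$ with a Hecke operator supported on $KtK$. This is a constant multiple of $T_\sigma$ \cite{BL}. Also $\Pi^2=1$.

So, up to the unipotent factors allowed above, $A^{(j)}=\Gamma\cdot\diag(T_\sigma^{\pm1})$, with the sign $+$ at the positions congruent to $s_j$. Here $\Gamma$ is an invertible matrix over $\FF_p$, of size two or three, which compares the flags $F$ and $F'$ in $P$. Its leading minor $\det\Gamma_{\leq i}$ is non-zero if and only if $F'_i\cap F^{i+1}=0$. Let $\sm\in P$ be as in Lemma~\ref{lem-proj}(1). We make three observations.
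\begin{itemize}
\item Suppose $s_j\leq p-2-a$. Then $s_j$ is the first position that occurs, and $F'_{s_j}$ is spanned by $w\be^l\sm$ with $l=p-1-s_j$. Since $\be^lw\be^l\sm=w\bff^l\be^l\sm\neq0$, we get $\det\Gamma_{\leq s_j}\neq0$.
\item Suppose the band is not good, and let $i=\{s_j+a\}\leq a$. Applying $\be^i$ to the lowest weight vector of the socle of $P$ gives a non-zero vector of weight $\e_j^{-1}$. It is killed by $\bff^{i+1}$ and by $\be^{a-i+1}$, so it lies in $F'_i\cap F^{i+p-1-a}$. Hence $\det\Gamma_{\leq i}=0$.
\item Suppose moreover that $i=0$. Then $F^{p-1}$ is spanned by $\be^{p-1}\sm$, which $\bff^{p-1}$ does not kill. Hence $\det\Gamma_{\leq p-2}\neq0$.
\end{itemize}
Thus the minor in the second observation is the only leading minor of $\Gamma$ that vanishes. In that situation $\Psi_{j,i}$ is a constant times $X^d$. At the next position that occurs, $i'=i+p-1-a$, the polynomial $\Psi_{j,i'}$ is a non-zero constant. At every other position that occurs, the polynomial is a constant times $(X-c\lambda^{\pm1})^d$. Lemma~\ref{lem-Psi} now gives (1) and (3), apart from the last sentence.

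\emph{The hidden eigenvalues for $a=p-2$.} Put $n=pj+i$, $r=h(n)$ and $\delta=\pi^{1/2}$. Work over $\cO_L\langle X^{\pm1}\rangle$ with the matrix $X\delta\pi^r\Delta^{-1}-A$, and multiply each row $n'>n+1$ by $\pi^{h(n')-r}/\delta$. Modulo $\delta$, the rows $n'<n$ are those of $-A$, and the rows $n'>n+1$ are those of $X\cdot\mathrm{id}$. Within the $j$th block these congruences hold modulo $\pi$. So the principal submatrix complementary to $\{n,n+1\}$ is invertible.

By block triangularity modulo $\pi$, its Schur complement is $\diag(X\delta,X/\delta)-A'$, where $A'$ reduces modulo $\pi$ to the Schur complement of $A^{(j)}_{\leq i-1}$ in $A^{(j)}_{\leq i+1}$. By the above, $A'_{11}\equiv0$ modulo $\pi$, and $A'_{12}A'_{21}$ is congruent to a non-zero constant $c''^2$. Divide the first row by $\delta$ and multiply the second column by $\delta$. The determinant then reduces to $(X^2-c''^2)^d$, as required.

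\emph{The case $a=0$.} Now $\bar M=(P_0\otimes W_0\oplus P_1\otimes W_1)\otimes\det^{-b}$, with $W_0=M(\sigma_{0,b})$ and $W_1=M(\sigma_{p-1,b})$. We have $M_n/\pi=W_0\oplus W_1$ for $n\equiv s$, and $M_n=0$ otherwise. Let $\pr$ be the projector onto $W_1$, and put $\Pi'=(-1)^{b+1}\Pi$. The usual formulas for $T_\sigma$ \cite{BL} say that it is $\pr\,\Pi'$ on $W_1$ and $(\pr-1)\Pi'$ on $W_0$. So on both it is
\[
T=\pr\,\Pi'+\Pi'\pr-\Pi',
\]
which commutes with $\pr$ and $\Pi'$.

In a good band only the position $s_j$ occurs. Proposition~\ref{prop-matrix} and Lemma~\ref{lem-proj}(2) give $A^{(j)}=cY$, where $Y=(s_j+\pr)\Pi'$. Over $\bar k_L$, a simple module for the algebra generated by $\pr$ and $\Pi'$ has dimension at most two. In dimension two, $\pr$ has rank one, and $Y$ has trace $\lambda$ and determinant $-s_j(s_j+1)$. In dimension one we have $\lambda^2=1$, and $Y$ is $(s_j+1)\lambda$ or $-s_j\lambda$ according as $\pr$ is $1$ or $0$. These two values are the roots of the quadratic. This proves (2).

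If $s_j=0$, the positions $0$ and $p-1$ occur. By the last sentence of Lemma~\ref{lem-proj}(2), the first diagonal entry of $A^{(j)}$ is $\pm\pr\,\Pi'$, and the last diagonal entry of its inverse is $\pm\Pi'\pr$. So, up to constants, $\Psi_{j,0}=X^d(X-c\lambda)^{d'}$ and $\Psi_{j,p-1}=(X-c'/\lambda)^{d'}$. Lemma~\ref{lem-Psi} gives (3).
\end{proof}

By Lemma~\ref{lem-patch}(1), dividing the multiplicities in Theorem~\ref{thm-eigen} by $d_\q$ gives the branches over $\q$, counted with their degrees. We thus take $(d,d')=(0,1)$ when $\q=S(\chi)$, and $(d,d')=(1,1)$ for every other $\q$. We call the result the \emph{list of branches}.

\section{Breuil--M\'ezard cycles of components}\label{sec-4}
We first state the classification. We then locate the $V_z$ with reducible reduction, use this to treat irreducible $\bar\rho$, and finally return to reducible $\bar\rho$.

\subsection{The classification}
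When $\bar\rho$ is reducible and $\chi$ is one of its constituents, $\chi'$ denotes the other. We put $C(\chi)=S(\chi)=0$ if $\chi$ is not a subrepresentation.

\begin{theorem}\label{thm-red}
Let $\bar\rho$ be reducible with distinct constituents. The components of $R$ are the following, where an entry whose cycle is zero is to be omitted.
\begin{enumerate}
\item For each $0\leq j\leq J$ and each constituent $\chi$ with $\chi|_{I_p}=\nu_j$, one component of slope $(p-1)j$, with cycle
\[
\mathbf 1_{j<J}\bigl(C(\chi)+S(\chi)\bigr)+\mathbf 1_{j>0}\bigl(C(\chi')+S(\chi')\bigr).
\]
\item For each $0\leq j<J$, two components with slopes in the interior of the $j$th band, with cycles
\[
\sum_\chi C(\chi)\qquad\text{and}\qquad\sum_\chi C(\chi)+\sum_{\chi|_{I_p}\neq\nu_j}S(\chi).
\]
They are replaced by a single component, whose cycle is the sum of these two, exactly when there are a constituent $\chi$ and an integer $1\leq l\leq p-2$ with
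\begin{equation}\label{eq-merge}
\chi|_{I_p}=\nu_{j+l},\qquad\chi/\chi'=\omega\unr\bigl(-4l(l+1)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-unip}
Let $\bar\rho$ be an extension of $\chi$ by itself. The interior of each band contains the slopes of two components, each with cycle $C(\chi)$. For each $0\leq j\leq J$ with $\chi|_{I_p}=\nu_j$ there is one component of slope $(p-1)j$. Its cycle is $C(\chi)$ if $j\in\{0,J\}$ and $2C(\chi)$ otherwise. There are no other components.
\end{theorem}

\begin{theorem}\label{thm-irr}
Let $\bar\rho$ be irreducible, with $a,b,C,C'$ as in Proposition~\ref{prop-cycles}(1). Let $\mathcal N$ be the set of $0\leq n<pJ$ for which $\e_n$ is $\omega^b\times\omega^{a+b}$ or $\omega^{a+b}\times\omega^b$.
\begin{enumerate}
\item If $a>0$, the components correspond to the maximal runs of consecutive integers in $\mathcal N$ on which $\lfloor n/p\rfloor$ is constant. A run of length $\ell$ gives the cycle $\ell(C+C')$.
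\item If $a=0$, each $n\in\mathcal N$ with $n\equiv0,-1\pmod p$ gives one component with cycle $2C$. Every other $n\in\mathcal N$ gives two components with cycle $C$. There are no other components.
\end{enumerate}
\end{theorem}

\subsection{The locus of reducible reduction}
We use the following dichotomy (Lemma~\ref{lem-A1}). Let $v_-\leq v_+$ be the least and greatest slopes of the branches of $\p$.
\begin{itemize}
\item If $v_-=v_+$, we call $\p$ \emph{narrow}. Then $\Omega(\p)$ lies in one residue disc, obtained by specializing the leading coefficient of any branch to the closed point.
\item If $v_-<v_+$, we call $\p$ \emph{wide}. The slopes in $\Omega(\p)$ lie in $(v_-,v_+)$ and approach both ends. We call the branches of slope $v_\pm$ \emph{extreme}. The leading coefficients at $v_-$, and the inverses of those at $v_+$, vanish at the closed point.
\end{itemize}

If $\chi$ has weight $(a,b)$ with $a\leq p-3$, then $\chi'$ has weight $(p-3-a,a+b+1)$, and $s$ is replaced by $s+a+1$. So each band is good for exactly one of $\chi$ and $\chi'$. If $a=p-2$, the two weights coincide and no band is good.

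\begin{lemma}\label{lem-discs}
There are constants $c_j\in\bar\FF_p^\times$ with the following property. Let $\bar r$ be a sum of two characters, with determinant $\bar\psi\omega$. The set of $z$ with $\bar V_z^{\rm ss}\simeq\bar r$ lies in the union of the following residue discs, and meets each of them.
\begin{enumerate}
\item For $0<j<J$ and each constituent $\chi$ with $\chi|_{I_p}=\nu_j$, the disc with slope $(p-1)j$ and leading coefficient $c_j\chi(p)$.
\item Two discs in the interior of each band. If $a\leq p-3$, they are given by Theorem~\ref{thm-eigen}(1) or (2), applied with $\lambda=\chi(p)$ to the constituent $\chi$ for which the band is good. If $a=p-2$, they are the discs $[i+\frac12;\pm c'']$.
\end{enumerate}
The two discs in (2) coincide exactly when \eqref{eq-merge} holds. The constant $c_j$ is both the $c$ of band $j$ and the $c'$ of band $j-1$ in Theorem~\ref{thm-eigen}(3).
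\end{lemma}
\begin{proof}
Let $\bar V_z^{\rm ss}\simeq\bar r$. If the constituents are distinct, Ribet's lemma \cite{Rib} gives non-split reductions in both directions. If they are equal, there is a scalar reduction over an extension of $E$. So Lemma~\ref{lem-patch}(2) and Theorem~\ref{thm-eigen} apply with either constituent $\chi$. This gives the containment in the interior of a band.

Next, $s_j=0$ means that $\chi|_{I_p}=\nu_j$, and $\{s_{j-1}+a\}=0$ means that $\chi'|_{I_p}=\nu_j$. So at slope $(p-1)j$ the leading coefficient of $z$ is either $c_j\chi(p)$ with $\chi|_{I_p}=\nu_j$, or $c'_j\chi'(p)$ with $\chi'|_{I_p}=\nu_j$, for constants $c_j$ and $c_j'$.

In particular only finitely many slopes occur. Hence \emph{every component of a reducible $\bar\rho$ is narrow}. The list of branches for $\bar\rho=\bar r$ now shows that each disc in the statement is met.

To see that $c_j=c_j'$, take $\chi$ with $\chi|_{I_p}=\nu_j$ and $\chi(p)=\beta$, where $\beta^2\neq1$. The disc with leading coefficient $c_j\beta$ is met. Using the reduction with subcharacter $\chi'$, we find $c_j\beta\in\{c'_j\beta,\,c_j\beta^{-1}\}$. So $c_j=c_j'$.

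Finally, the discs in (2) coincide exactly when the quadratic of Theorem~\ref{thm-eigen}(2) has a double root. With $l=s_j$, this is \eqref{eq-merge}.
\end{proof}

\subsection{Irreducible residual representations}
\begin{proof}[Proof of Theorem~\ref{thm-irr}]
We treat simultaneously the finitely many irreducible $\bar\rho$ with determinant $\bar\psi\omega$. Their sets $\mathcal N$ partition $[0,pJ)$. Fix a band $j$, and measure slopes from its left end. Define $\kappa\in[0,p-2]$ by $\e_j(1,g)/\e_j(g,1)=\omega^\kappa(g)$. Then $2s_j+a\equiv\kappa$ modulo $p-1$, and each solution $(s_j,a)$ of this congruence comes from exactly one weight.

\emph{Step 1: walls and gaps.} Call $0$, $p-1$ and the integers $i\in[1,p-2]\setminus\{\kappa\}$ \emph{walls}. Call the open intervals between consecutive walls \emph{gaps}. Call $r\in(0,p-1)$ \emph{special} if $2r$ is an integer congruent to $\kappa$ modulo $p-1$. If $\kappa\neq0$ there are $p-2$ gaps and two special slopes. If $\kappa=0$ there are $p-1$ gaps and one special slope.

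For a wall $i\in[1,p-2]$ we have $\{\kappa-i\}\in[1,p-2]$. So $i$ and $\{\kappa-i\}$ are the slopes $s_j$ and $s_j+a$, in some order, of a weight for which the band is good. Varying $\chi(p)$ in Lemma~\ref{lem-discs}, we see that at each wall infinitely many residue discs contain a $z$ with $\bar V_z$ reducible. (The two ends of $[0,(p-1)J]$ are exceptions and play no role.) Away from the walls, such $z$ occur in exactly two residue discs at each non-integral special slope, and nowhere else.

By Lemma~\ref{lem-A2}, a wide component with a wall in $(v_-,v_+)$ would have infinitely many branches. So $(v_-,v_+)$ lies in a gap.

\emph{Step 2: counting branches.} The list of branches assigns to our band the total degree $2p$, namely $2$ for each $n$. A branch at an end of the band is assigned to it when its leading coefficient is $c\lambda$ at the left end, or $c'/\lambda$ at the right end. Since $\lambda$ vanishes at the closed point, all branches of a wide component lying in our band are assigned to it. We now exhibit $2p$ distinct branches.
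\begin{itemize}
\item A gap contains infinitely many slopes with irreducible reduction, so it contains a wide component. This gives two extreme branches.
\item At a non-integral special slope, infinitely many residue discs have irreducible reduction. So some component meets two of them, and it is wide. By Lemma~\ref{lem-A2} it has a branch in each of the two discs containing reducible reductions. These branches are not extreme.
\item At an integral special slope, Theorem~\ref{thm-eigen}(2) gives two branches for a $\bar\rho$ with $a=0$. Their leading coefficients specialize to the distinct non-zero values $\pm c\sqrt{s_j(s_j+1)}$. A branch of a wide component at a wall is extreme, so these lie on two narrow components.
\end{itemize}
These are therefore all the branches, and each has degree one. So each gap contains exactly one wide component. It has $2+2\ell$ branches, where $\ell$ is the number of special slopes in the gap. The only narrow components are those just found, and each has one branch.

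\emph{Step 3: the cycles.} Fix $\bar\rho$, and consider the positions of the elements of $\mathcal N$ in the $j$th block.

Suppose $a=0$. If there is one position, we get the two narrow components, each with cycle $C$. Otherwise the positions are $0$ and $p-1$, and $\kappa=0$. The branches $[0;c\lambda]$ and $[p-1;c'/\lambda]$ then lie on the components of the first and last gaps, and each of these has cycle $2C$.

Suppose $a>0$ and there are two positions, $1\leq i<i'\leq p-2$. Name the weights so that the band is good for that of $C$. The two branches over $C$ are $[i;c\lambda]$ and $[i';c'/\lambda]$. They belong to the gap starting at $i$ and the gap ending at $i'$. If $i'=i+1$, this is one gap and it contains the special slope $i+\frac12$. Its component has all four branches, so its cycle is $2(C+C')$. Otherwise $i+1$ is a wall, as $\kappa\equiv i+i'$. We then get two components, each with cycle $C+C'$.

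Suppose $a>0$ and there are three positions, which must be $0,\kappa,p-1$. If $p=3$ there is one gap, with cycle $3(C+C')$. Let $p\geq5$, and name the weights so that $s_j=0$ for $C$. Over $C$ lie $[0;c\lambda]$ and two branches with slopes in $(\kappa,p-1)$. Over $C'$ lie $[p-1;c'/\lambda]$ and two branches with slopes in $(0,\kappa)$.

If $\kappa\neq1$, the first gap is $(0,1)$ and contains no special slope. Its second branch has slope at most $1$, so its cycle is $C+C'$. Likewise the last gap has cycle $C+C'$ if $\kappa\neq p-2$. When $2\leq\kappa\leq p-3$, the two remaining branches form a third component with cycle $C+C'$. When $\kappa=1$ or $\kappa=p-2$, the first or last gap respectively contains a special slope. It takes the four remaining branches and has cycle $2(C+C')$.
\end{proof}

\begin{corollary}\label{cor-full}
If a disc $D$ of Lemma~\ref{lem-discs} has integral slope, then $\bar V_z^{\rm ss}\simeq\bar r$ for every $z\in D$.
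\end{corollary}
\begin{proof}
The slope of $D$ is a wall. By Step 2, irreducible reductions occur at walls only in the discs given by Theorem~\ref{thm-eigen}(2) with $\lambda=0$, and $D$ is not one of these. So $\bar V_z$ is reducible. In Lemma~\ref{lem-discs}, an integral slope determines the weight of $\chi$, and the leading coefficient then determines $\chi(p)$.
\end{proof}

\subsection{Reducible residual representations}
\begin{lemma}\label{lem-both}
Let $\bar\rho=\chi\oplus\chi'$ with $\chi\neq\chi'$. A component with an irreducible point has a branch over $C(\chi)$ or $S(\chi)$.
\end{lemma}
\begin{proof}
Choose $g$ with $\chi(g)\neq\chi'(g)$ and diagonalize its image in the universal lift, with first basis vector lifting $\chi$. The upper right entries generate an ideal $\mathfrak a$, which vanishes on $C(\chi')$ and $S(\chi')$ by Proposition~\ref{prop-cycles}. If only these cycles occurred in $\p$, then $\mathfrak a$ would be nilpotent in $R(\p)/\varpi$. Its elements would then have absolute values bounded away from $1$ on the component. But the conjugates of an irreducible point by $\diag(y,1)$ that still lift $\bar\rho$ form an open annulus in the same component. At one end of it the supremum of the upper right entries tends to $1$.
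\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-red} and~\ref{thm-unip}]
All components are narrow. For a residue disc $D$, let $Z(D)$ be the sum of the cycles of the components with $\Omega(\p)\subset D$. We show that the non-zero $Z(D)$ are the cycles in the theorems, and then that each comes from one component.

\emph{Step 1: the cycles $Z(D)$.} Specialize $\lambda$ to $\chi(p)$ in the list of branches, and use Lemma~\ref{lem-discs}. This gives the asserted cycles at the slopes $(p-1)j$. If $\chi=\chi'$ and $0<j<J$, the two branches with leading coefficients $c_j\lambda$ and $c_j/\lambda$ fall into the same disc, which gives $2C(\chi)$.

In the interior of a band, $S(\chi)$ has one branch if the band is good for $\chi$, that is, if $\chi|_{I_p}\neq\nu_j$. Otherwise it has none. A non-zero $C(\chi)$ has total degree two there. It remains to show that, when the two discs of Lemma~\ref{lem-discs}(2) are distinct, each contains a branch over $C(\chi)$. This can be read off from the list if the band is good for $\chi$ or if $a=p-2$.

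In the remaining case $S(\chi)$ has no branch in the interior of the band. If $\bar\rho$ is split, the claim follows from Lemmas~\ref{lem-discs} and~\ref{lem-both}. Let $\bar\rho$ be non-split. By Ribet's lemma, each disc contains a $z$ for which $V_z$ has a non-split reduction with subcharacter $\chi$. This reduction is not tr\`es ramifi\'e, since all branches of a tr\`es ramifi\'e representation lie over $S(\chi)$. There is only one other non-split extension up to isomorphism, namely $\bar\rho$. So each disc contains a component, and its branches lie over $C(\chi)$.

\emph{Step 2: one component in each disc.} There is nothing to prove if $Z(D)$ is prime. If $D$ has non-integral slope and $Z(D)$ is not prime, then $\bar\rho$ is split and $Z(D)=C(\chi)+C(\chi')$, so Lemma~\ref{lem-both} applies. Assume that the slope is integral and, for now, that $\bar\rho$ is not a non-split self-extension. By Lemma~\ref{lem-fibers}, the sets $\Omega(\p)$ are disjoint.

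Suppose that the slope is neither $0$ nor $(p-1)J$, and that either $\bar\rho$ is split or no $S(\chi)$ occurs in $Z(D)$. By Corollary~\ref{cor-full}, and by Ribet's lemma as in Step 1, every $V_z$ with $z\in D$ has a lattice with reduction $\bar\rho$. So the $\Omega(\p)$ in $D$ partition it. The function $\alpha$ is non-constant on each component, since a component has dimension $4$ and a conjugacy class has dimension $3$. By Lemma~\ref{lem-A3}(2) there is only one component.

In all other cases $Z(D)$ is $C(\chi)+S(\chi)$ or $2C(\chi)+S(\chi)$, and no branch in $D$ is hidden. The branches over $C(\chi)$ have non-constant leading coefficients, since $\lambda$ is non-constant. If there were two components, one of them would have only such branches. Its image would be all of $D$ by Lemma~\ref{lem-A3}(1), contradicting disjointness.

\emph{Step 3: non-split self-extensions.} Here $Z(D)=2C(\chi)$, with leading coefficients $c_j\lambda^{\pm1}$. Suppose there are two components. Both have image $D$ by Lemma~\ref{lem-A3}(1). So it suffices to find one value in $D$ whose fiber lies on a single component.

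After twisting by the Teichm\"uller lift of $\chi^{-1}$, all lifts factor through the maximal pro-$p$ quotient of $G_{\QQ_p}$. This has two generators $g_1,g_2$, and we may assume $\bar\rho(g_1)=u(1)$. Let $Y_1$ and $Y_2$ be the traceless parts of $\rho(g_1)$ and $\rho(g_2)-c\rho(g_1)$, where $c\in\cO$ is chosen so that $\bar Y_2=0$. Write
\[
q(X)=\tfrac12\operatorname{tr}\bigl((Y_2-XY_1)^2\bigr)=q_1X^2-q_2X+q_3,\qquad q_i\in\mathfrak m_R.
\]
Every lift is conjugate, by a matrix reducing to the identity, to one with
\[
Y_1=\mat01{q_1}0,\qquad Y_2=\mat yX{q_2-q_1X}{-y},\qquad y^2=q(X),\quad|X|,|y|<1.
\]
At an irreducible point $x$ the discriminant of $q$ is non-zero, and every point of this curve gives a lift isomorphic to $\rho_x$. The curve is a double cover of the open unit disc. It is connected if $q$ has a zero in that disc, because such a zero is simple.

The $q_i$ do not all vanish on $C(\chi)$. Otherwise the two characters of the generic representation would agree on $g_1$ and $g_2$, and $\lambda$ would be constant. So there is $X_0\in\mathfrak m_R$ such that $q(X_0)$ is non-zero on $C(\chi)$. By Lemma~\ref{lem-A1}(3), $q(X_0)$ vanishes at some point $x$ of the first component. The fiber of $\alpha$ through $x$ then lies on a single component, a contradiction.
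\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-main}}
The multiplicity of a component is computed from its cycle by Proposition~\ref{prop-cycles}. For given $\bar\rho$, we may choose $\bar\theta_2$ arbitrarily and $J$ as large as we like. So every congruence condition on $j$ or $n$ in Theorems~\ref{thm-red}--\ref{thm-irr} holds for some type.

As $l$ runs over $[1,p-2]$, the element $r=2l+1$ runs over $\FF_p\setminus\{\pm1\}$, and $-4l(l+1)=1-r^2$. So \eqref{eq-merge} holds for some type exactly when $\chi_1/\chi_2$ is exceptional or equal to $\omega^{\pm1}$. If $p=3$ and $\chi_1/\chi_2=\omega$, it holds in every band. In Theorem~\ref{thm-irr}(1), runs of length greater than one occur only for $a\in\{1,p-2\}$. Their lengths are then one or two if $p\geq5$, and always three if $p=3$. The table follows.

Parts (2) and (3) of Corollary~\ref{cor-main} can be read off in the same way. So can part (1), since the components with reducible points are those of slope $0$ or $(p-1)J$.\qed

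\appendix
\section{Commutative algebra}
Fix a component $\p$, and let $B$ be the normalization of $R(\p)$. It is a complete local domain with residue field $\FF$, and $B[1/p]=R(\p)[1/p]$. By normality, $B$ consists of the $f\in B[1/p]$ with $v_\fb(f)\geq0$ for all branches $\fb$. By \cite[Proposition~7.3.6]{dJ}, it also consists of the $f$ with $v(f(x))\geq0$ for all points $x$. Over any finite extension of $E$, the number of branches is at most $e(R/\varpi)$.

\begin{lemma}\label{lem-A1}
Let $f\in B[1/p]$.
\begin{enumerate}
\item $\inf_xv(f(x))=\min_\fb v_\fb(f)$.
\item If $f\in B$, the residue of $f(x)$ is independent of $x$.
\item If $f\in\mathfrak m_B$ and $v_\fb(f)=0$ for all $\fb$, then $f(x)=0$ for some $x$.
\end{enumerate}
Moreover, $\alpha/\pi^{v_-}$ is a unit of $B$ if $v_-=v_+$. Otherwise $\alpha/\pi^{v_-}$ and $\pi^{v_+}/\alpha$ lie in $\mathfrak m_B$.
\end{lemma}
\begin{proof}
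For (1), apply the two descriptions of $B$ to the elements $f^n/\varpi^l$. Part (2) holds because $B$ is local. In (3), if $f$ had no zero, then $f^{-1}$ would lie in $B[1/p]$ and hence in $B$. The last assertions follow from the first description of $B$.
\end{proof}

A closed ball in $\bar E$, with radius in $|\bar E^\times|$, divides $\mathbb P^1(\bar E)$ into \emph{classes}: the open balls of the same radius inside it, and its complement. A branch $\fb$ \emph{lies in} a class if $\alpha$ satisfies the inequality defining that class with respect to $v_\fb$.

\begin{lemma}\label{lem-A2}
Suppose that $\Omega(\p)$ meets two classes. Then every class not contained in $\Omega(\p)$ contains a branch of $\p$, and meets $\Omega(\p)$.
\end{lemma}
\begin{proof}
Let $z\notin\Omega(\p)$ lie in the given class. Choose a M\"obius transformation $g$ with a pole at $z$ which carries the classes to the residue classes of $\mathbb P^1$. Then $f=g(\alpha)$ lies in $B[1/p]$, but not in $B$, by Lemma~\ref{lem-A1}(2). So $f$ has negative valuation at some branch and at some point.
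\end{proof}

\begin{lemma}\label{lem-A3}
Let $D$ be a residue disc.
\begin{enumerate}
\item If $\Omega(\p)\subset D$ and every branch of $\p$ has non-constant leading coefficient, then $\Omega(\p)=D$.
\item If $D=\Omega(\p_1)\sqcup\dots\sqcup\Omega(\p_n)$ and $\alpha$ is non-constant on each $\p_i$, then $n=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $z\in D$, apply Lemma~\ref{lem-A1}(3) to $\alpha/z-1$.

(2) Write $\Omega_i=\Omega(\p_i)$. Choose $z_1\in\Omega_1$, and let $r>0$ be the supremum of $|z-z_1|$ on $\Omega_1$. By Lemma~\ref{lem-A1}(1) and (2), it lies in $|\bar E^\times|$ and is not attained.

We claim that if $i\neq1$ and $\Omega_i$ meets the open ball $|z-z_1|<r$, then $\sup_{\Omega_i}|z-z_1|<r$. Suppose not. There are infinitely many $r'<r$, close to $r$, for which $\Omega_1$ meets the circle $|z-z_1|=r'$. For each of them $\Omega_i$ meets two classes of the ball $|z-z_1|\leq r'$ and omits a point of the circle. By Lemma~\ref{lem-A2}, $\p_i$ has a branch on each of these circles, which is impossible.

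Suppose $r$ is smaller than the radius of $D$. The circle $|z-z_1|=r$ has infinitely many classes, so some $\Omega_i$ with $i\neq1$ meets two of them. Since it omits $z_1$, it meets the open ball by Lemma~\ref{lem-A2}, contrary to the claim. So $r$ is the radius of $D$. The same holds for every $\Omega_i$, and the claim then forces $n=1$.
\end{proof}

\end{document}
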